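\documentclass[draftclsnofoot,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\mH}{\mathsf{H}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tenn}{{\otimes n}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}
\title{Quantum Soft Covering in Relative Entropy: A One-Bit Characterization and the Exact Second-Order Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how well the output of a quantum channel on an input of limited rank can approximate a target state in relative entropy. In the one-shot setting, an explicit concave program determines the least error to within one bit, for every channel, target and rank. This gap is optimal for the program. For $n$ channel uses and a fixed error, we determine the second-order behavior of the minimum rank. If the target has a full-rank preimage, and more generally in what we call the regular case, the logarithm of the minimum rank is $[nI_*+\sqrt{V_*n\ln n}+O(\sqrt n)]^+$. Here $I_*$ is the minimal coherent information, and $V_*$ is a conditional variance that can be much smaller than the quantum information variance. In every other case the second-order term is negative and of order at least $\sqrt n\ln n$, and we give a single-letter formula for it. We also prove an exponential strong converse in trace distance. All converse bounds hold for arbitrary entangled codes.
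\end{abstract}

\section{Introduction}

In quantum soft covering one is given a channel $\mN$ and an output state $\rho_B$, and one seeks an input of small rank that $\mN^\tenn$ maps close to $\rho_B^\tenn$. The classical problem goes back to Wyner \cite{wyner} and to Han and Verd\'u \cite{hanverdu}. Watanabe and Hayashi \cite{wh} proved its strong converse and, under an additional condition, found its second-order rate in total variation. For classical-quantum channels, see \cite{aw,sgc,hcg}. The fully quantum problem is due to Atif, Pradhan and Winter \cite{apw}. They showed that the optimal rate in trace distance is $[I_*]^+$, where $I_*$ is the least coherent information of a preimage of $\rho_B$, and they left the optimal second-order performance open.

He and Pradhan \cite{hp} studied the stronger criterion of unnormalized relative entropy and obtained the same rate. Their one-shot achievability bound involves a smooth min-entropy and dimension-dependent error terms, whereas their converse involves an unsmoothed min-entropy. They also showed that a second-order term $\sqrt{2Vn\ln n}$ is achievable, where $V$ is the quantum information variance. Sharper random coding bounds have appeared since. Building on a trace inequality of Cheng \emph{et al.} \cite{cghhl}, Berta, Cheng and Yao \cite{bcy} proved a dimension-free decoupling theorem in relative entropy. Inserted into the construction of \cite{hp}, it lowers $2V$ to $V$. Exact exponents for random classical-quantum codebooks and for Haar decoupling are found in \cite{bcy,lqz,cglq}. Those converse bounds concern the random ensembles, and do not apply to the best input of a given rank.

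In this work we characterize the best input. Theorem \ref{thm-1shot} determines the one-shot error to within one bit. Theorem \ref{thm-all} gives the logarithm of the minimum rank to within $O(\sqrt{n\ln n})$, uniformly over all errors $\delta\geq n^{-2}$. Theorem \ref{thm-2nd} settles the second-order behavior at fixed error. It shows that even the coefficient $V$ is not optimal in general. The correct coefficient $V_*$ is a quantum counterpart of the conditional variance that appears in the converse of \cite{wh}. Theorem \ref{thm-sc} is a strong converse.

Our codes are drawn from a size-biased Gaussian distribution, the Scrooge ensemble of \cite{jrw}. Rounding a convex program at random is a familiar idea from noncommutative Grothendieck inequalities \cite{nrv}. The estimate we need (Lemma \ref{lem-gauss}) is an entropic analogue of the sharp noncommutative Khintchine inequality of Haagerup and Musat \cite{hm}. It can also be read as a one-shot form of the entanglement of assistance theorem \cite{svw}. We prove it by a maximum principle. For the second-order rate, we filter the i.i.d.\ input to remove part of the variance, and we show that no entangled input can remove the rest (Lemma \ref{lem-minor}).

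Section \ref{sec-pre} collects definitions and lemmas, and Section \ref{sec-main} states the results. Sections \ref{sec-1shot} and \ref{sec-asym} prove the one-shot and the asymptotic results. The longer proofs of lemmas are in the Appendix.

\section{Preliminaries}\label{sec-pre}

Hilbert spaces are finite-dimensional and entropies are in nats. We write $\mD(\mH)$ for the set of states, $\pi$ for the maximally mixed state, $|\sigma|$ for the rank, $\|\cdot\|$ for the operator norm, and $[x]^+=\max\{x,0\}$. For operators on two different systems, put
$$\xi\boxplus\zeta:=\xi\otimes I+I\otimes\zeta.$$
For an operator $O$ on one system, $O^{(n)}:=\sum_{i=1}^nO_i$ acts on $n$ copies of it. Inverses and logarithms of the marginals of a state are taken on their supports when evaluated in that state. The letter $Z$ denotes a standard normal variable, independent of everything else. Positive constants $c,C$ may change from line to line and never depend on $n$.

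\subsection{Useful definitions}

Let $U:\mH_A\to\mH_B\otimes\mH_E$ be a Stinespring isometry of $\mN$. For an input $\sigma$ we write $\sigma_{BE}=U\sigma U^\dagger$, with marginals $\sigma_B=\mN(\sigma)$ and $\sigma_E$, and similarly for $n$ copies. The set $\mS:=\{\sigma\in\mD(\mH_A):\sigma_B=\rho_B\}$ is assumed nonempty.

We assume that $\rho_B>0$, which loses no generality under the relative entropy criterion. Indeed, let $\Pi$ project onto $\supp\rho_B$ and let $\mH_0=\ker\mN^\dagger(I-\Pi)$. If $D(\sigma_{B^n}\|\rho_B^\tenn)<\infty$, every single-system marginal of $\sigma$ is supported in $\mH_0$, so $\sigma$ is supported in $\mH_0^\tenn$. We may thus replace $\mH_A$ by $\mH_0$ and $\mH_B$ by $\supp\rho_B$. We then take $\mH_E$ minimal, so that $\tr_B[UU^\dagger]>0$.

\begin{definition}[Rate function]
With $I_c(\sigma,\mN)=H(\sigma_B)-H(\sigma_E)$, define
\begin{align*}
J(\sigma)&:=I_c(\sigma,\mN)+D(\sigma_B\|\rho_B)=-\tr[\sigma_B\ln\rho_B]-H(\sigma_E),\\
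I(t)&:=\min\{J(\sigma):D(\sigma_B\|\rho_B)\leq t\},\qquad I_*:=I(0).
\end{align*}
The pair $(\rho_B,\mN)$ is \emph{regular} if $I_*-I(t)=O(\sqrt t)$ as $t\to0$, and \emph{singular} otherwise.
\end{definition}

The functions $J$ and $I$ are convex. By strict concavity, the entropy has a unique maximizer $\omega$ on $\{\sigma_E:\sigma\in\mS\}$, and $I_*=H(\rho_B)-H(\omega)$. The directional derivatives of $H$ at $\omega$ within this set are nonpositive. Hence
\begin{equation}\label{maxent}
\supp\sigma_E\subset\supp\omega\quad\text{and}\quad-\tr[\sigma_E\ln\omega]\leq H(\omega)\qquad\text{for all }\sigma\in\mS.
\end{equation}

\begin{definition}[Conditional variance]\label{def-V}
If $\omega>0$, define
$$X:=(-\ln\rho_B)\boxplus\ln\omega,\qquad K:=U^\dagger XU,\qquad W:=U^\dagger X^2U-K^2\geq0,$$
and $V_*:=\min\{\tr[\sigma W]:\sigma\in\mS,\ \sigma_E=\omega\}$.
\end{definition}

\subsection{Useful lemmas}

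We repeatedly use the standard estimate
\begin{equation}\label{quad}
D(\tau\|\rho)\leq\ln\tr[\tau^2\rho^{-1}]\leq\|\tau-\rho\|_2^2/\lambda_{\min}(\rho)
\end{equation}
for states $\tau$ and $\rho>0$. We also need two known results.

\begin{lemma}[Finite de Finetti theorem \cite{ckmr}]\label{lem-df}
Let $\sigma_k$ be the $k$-system marginal of a permutation-invariant state on $(\mathbb C^d)^\tenn$. There is a probability measure $\mu$ on $\mD(\mathbb C^d)$ with $\|\sigma_k-\int\tau^{\otimes k}d\mu(\tau)\|_1\leq4d^2k/n$.
\end{lemma}

\begin{lemma}[Semialgebraic functions \cite{bcr}]\label{lem-sa}
(i) If $f,g$ are continuous semialgebraic functions on a compact semialgebraic set, and $g=0$ wherever $f=0$, then $|g|^N\leq C|f|$ for some integer $N\geq1$. (ii) A nonnegative semialgebraic function $h$ on $(0,1)$ either vanishes near $0$ or satisfies $h(\epsilon)\sim c\epsilon^\beta$ as $\epsilon\to0$, for some $c>0$ and rational $\beta$.
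\end{lemma}

The next two lemmas bound the entanglement of a vector from above and from below.

\begin{lemma}[Entanglement of a pure state]\label{lem-pure}
For a unit vector $\psi\in\mH_B\otimes\mH_E$ and operators $\xi,\zeta>0$,
$$\bra\psi\ln(\xi\boxplus\zeta)\ket\psi\leq-H(\psi_B)+\ln(\tr\xi+\tr\zeta).$$
\end{lemma}

\begin{proof}
Take a Schmidt decomposition $\psi=\sum_i\sqrt{p_i}\ket{ii}$, and let $P$ project onto the span of the vectors $\ket{ii}$. The compression $P(\xi\boxplus\zeta)P$ is diagonal with entries $\xi_{ii}+\zeta_{ii}$. By the operator Jensen inequality, the left side is at most $\sum_ip_i\ln(\xi_{ii}+\zeta_{ii})$. Concavity of the logarithm bounds this by $-H(p)+\ln\sum_i(\xi_{ii}+\zeta_{ii})$.
\end{proof}

\begin{lemma}[Entanglement of a Gaussian vector]\label{lem-gauss}
Let $\sigma\in\mD(\mH_B\otimes\mH_E)$. Let $G=\sigma^{1/2}g$, where $g$ has i.i.d.\ standard complex Gaussian coordinates, and put $G_B=\tr_E\ket G\bra G$. Then
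$$\E\tr[G_B\ln G_B]\leq\tr[\sigma\ln(\sigma_B\boxplus\sigma_E)].$$
\end{lemma}

Lemma \ref{lem-gauss} is proved in Appendix \ref{app-gauss}. The following lemma says that the channel adds Gaussian noise of variance $W^{(n)}$ to the observable $X^{(n)}$, whatever the input is.

\begin{lemma}[Gaussian lower bound]\label{lem-minor}
Let $X,K,W$ be as in Definition \ref{def-V}. There is a constant $C$ with the following property. Let $\sigma\in\mD(\mH_A^\tenn)$ and $\ell>0$, and let $\mathsf X$ be the outcome of measuring $X^{(n)}$ on $\sigma_{B^nE^n}$. Then there is a number $a\geq\big[\tr[\sigma\sqrt{W^{(n)}}]-C\sqrt{n/\ell}\,\big]^+$ such that, for all real $r$,
$$\E[\mathsf X+\ell Z-r]^+\geq\E\big[\tr[\sigma K^{(n)}]+aZ-r\big]^+-Cn/\ell^2.$$
\end{lemma}

Lemma \ref{lem-minor} is proved in Appendix \ref{app-minor}. Our last lemma, proved in Appendix \ref{app-gap}, shows that there is a gap between regular and singular pairs.

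\begin{lemma}[Dichotomy]\label{lem-gap}
If $(\rho_B,\mN)$ is regular, then $\omega>0$ and
\begin{equation}\label{calm}
\tr[\sigma K]\geq I_*-C\|\sigma_B-\rho_B\|_2\qquad\text{for all }\sigma\in\mD(\mH_A).
\end{equation}
If it is singular, then $I_*-I(t)\geq c\sqrt t\ln(1/t)$ for all small $t>0$. If $\mS$ contains a full-rank state, the pair is regular.
\end{lemma}

\section{Main Results}\label{sec-main}

\begin{definition}[Optimal error and rank]
Let
$$\Delta_n(\Theta):=\min\big\{D(\mN^\tenn(\sigma)\|\rho_B^\tenn):\sigma\in\mD(\mH_A^\tenn),\ |\sigma|\leq\Theta\big\},$$
and let $\Theta^*(n,\delta)$ be the least positive integer $\Theta$ with $\Delta_n(\Theta)\leq\delta$.
\end{definition}

\subsection{One-shot Quantum Soft Covering}

Define
\begin{equation}\label{L}
L(\Theta):=\sup_{\substack{\xi_B,\,\zeta_E>0\\ \tr\xi+\tr\zeta=1}}
\lambda_{\min}\Big(U^\dagger\big[\ln\big(\xi\boxplus\Theta^{-1}\zeta\big)-\ln\rho_B\otimes I\big]U\Big).
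\end{equation}
The objective is concave in $(\xi,\zeta)$, and the rank enters only as a scalar.

\begin{theorem}[One-shot covering within one bit]\label{thm-1shot}
For every pair $(\rho_B,\mN)$ and every positive integer $\Theta$,
$$L(\Theta)\leq\Delta_1(\Theta)\leq L(\Theta)+\ln2.$$
No smaller universal constant can replace $\ln2$. Moreover, every $\sigma\in\mD(\mH_A)$ satisfies
\begin{equation}\label{ach}
\Delta_1(\Theta)\leq D(\sigma_B\|\rho_B)+\tr\big[\sigma_{BE}\ln\big(I+\Theta^{-1}\sigma_B^{-1}\otimes\sigma_E\big)\big].
\end{equation}
\end{theorem}

The proof is in Section \ref{sec-1shot}.

\subsection{Asymptotic Quantum Soft Covering}

\begin{theorem}[Trade-off between rank and error]\label{thm-all}
There is a constant $C$, depending only on the dimensions, such that for all $n\geq9$ and $\delta\geq n^{-2}$,
$$\big[nI(\delta/n)-\delta\big]^+\leq\ln\Theta^*(n,\delta)\leq\big[nI(\delta/n)-\delta+C\sqrt{n\ln n}\big]^+.$$
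\end{theorem}

For fixed $\delta$ this recovers the rate $[I_*]^+$ of \cite{hp}. For $\delta=nt$ with $t>0$ it gives the rate $[I(t)-t]^+$. At fixed error we can identify the next term.

\begin{theorem}[Exact second-order rate]\label{thm-2nd}
Fix a pair $(\rho_B,\mN)$ and $\delta>0$.
\begin{enumerate}
\item If the pair is regular, in particular if $\rho_B$ has a full-rank preimage, then
$$\ln\Theta^*(n,\delta)=\big[nI_*+\sqrt{V_*\,n\ln n}+O(\sqrt n)\big]^+.$$
\item If the pair is singular, then $\gamma_n:=n(I_*-I(\delta/n))\geq c\sqrt n\ln n$ for large $n$, and
$$\ln\Theta^*(n,\delta)=\big[nI_*-(1+o(1))\gamma_n\big]^+.$$
\end{enumerate}
\end{theorem}

Below the rate $I_*$, covering fails under the weaker trace-distance criterion as well. The next statement does not use the reduction to $\rho_B>0$.

\begin{theorem}[Strong converse]\label{thm-sc}
For any pair $(\rho_B,\mN)$ and any $r<I_*$ there are $c,C>0$ such that every $\sigma\in\mD(\mH_A^\tenn)$ with $|\sigma|\leq e^{nr}$ satisfies
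$$\tfrac12\|\mN^\tenn(\sigma)-\rho_B^\tenn\|_1\geq1-Ce^{-cn}.$$
\end{theorem}

These three theorems are proved in Section \ref{sec-asym}.

\subsection{Comparison with the earlier second-order bounds}

Let $\rho_A\in\mS$ attain $V_*$, and let $\psi_{BER}$ purify $U\rho_AU^\dagger$. Since $\ln\psi_{BR}$ and $\ln\omega$ act in the same way on $\ket\psi$, the variance $V=V(\psi_{BR}\|\rho_B\otimes I_R)$ used in \cite{apw,hp} is the variance of $X$. Therefore
$$V=V_*+\tr[\rho_A(K-I_*)^2].$$
Theorem \ref{thm-2nd} shows that the second summand does not contribute to the optimal coefficient.

For example, take the erasure channel with erasure probability $p\in(0,\frac12)$, and $\rho_B=\mN(\rho_A)$ with $\rho_A>0$. The operator $X$ acts as $-\ln\rho_A$ on the transmitted branch and as $\ln\rho_A$ on the erased branch. Thus $I_*=(1-2p)H(\rho_A)$ and
$$V_*=4p(1-p)\tr[\rho_A\ln^2\rho_A],\qquad V=V_*+(1-2p)^2\big(\tr[\rho_A\ln^2\rho_A]-H(\rho_A)^2\big).$$
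Unless $\rho_A$ is maximally mixed, $V_*<V$, and $V_*/V\to0$ as $p\to0$.

Singular pairs also occur. Take a qubit depolarizing channel with noise parameter in $(0,1)$, and let $\rho_B$ be the image of a pure state. Then $\omega$ has rank two in a four-dimensional environment, so the pair is singular by Lemma \ref{lem-gap}. Adjoining a noiseless qubit with maximally mixed target gives a singular pair with $I_*=\ln2$.

Finally, the remainder $O(\sqrt n)$ cannot in general be replaced by $o(\sqrt n)$. For the identity channel $V_*=0$, and $e^{-\Delta_n(\Theta)}$ is the sum of the $\Theta$ largest eigenvalues of $\rho_B^\tenn$. The central limit theorem then gives the term $\sqrt{nV}\,\Phi^{-1}(e^{-\delta})$, where $\Phi$ is the normal distribution function.

\section{One-shot Quantum Soft Covering}\label{sec-1shot}

\begin{proof}[Proof of Theorem \ref{thm-1shot}]
We first prove \eqref{ach}. Let $\dim\mH_R=\Theta$, and let $G$ be the Gaussian vector with covariance $\sigma_{BE}\otimes\pi_R$. It lies in $(U\mH_A)\otimes\mH_R$. Hence, with $z=\|G\|^2$, the state $G_B/z$ is the output of an input of rank at most $\Theta$. We have $\E z=1$, $\E G_B=\sigma_B$ and $\E[z\ln z]\geq0$. Lemma \ref{lem-gauss}, applied to the partition $B:ER$, gives
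\begin{align}
\Delta_1(\Theta)&\leq\E\big[zD(G_B/z\,\|\,\rho_B)\big]
=\E\tr[G_B\ln G_B]-\E[z\ln z]-\tr[\sigma_B\ln\rho_B]\notag\\
&\leq\tr\big[\sigma_{BE}\ln(\sigma_B\boxplus\Theta^{-1}\sigma_E)\big]-\tr[\sigma_B\ln\rho_B].\label{ach2}
\end{align}
This is \eqref{ach}, because the two summands inside the logarithm commute.

Next, put $f(\sigma;\xi,\zeta)=\tr[\sigma_{BE}\ln(\xi\boxplus\Theta^{-1}\zeta)]-\tr[\sigma_B\ln\rho_B]$. This function is linear in $\sigma$ and concave in $(\xi,\zeta)$, so Sion's minimax theorem gives $L(\Theta)=\min_\sigma\sup_{\xi,\zeta}f$. Given $\sigma$, choose $2\xi=(1-\epsilon)\sigma_B+\epsilon\pi_B$ and $2\zeta=(1-\epsilon)\sigma_E+\epsilon\pi_E$. Operator monotonicity of the logarithm and \eqref{ach2} show that $f\geq\Delta_1(\Theta)+\ln\frac{1-\epsilon}2$. Hence $\Delta_1(\Theta)\leq L(\Theta)+\ln2$.

For the converse, let $|\sigma|\leq\Theta$ and purify $\sigma_{BE}$ on $\mH_R$. Lemma \ref{lem-pure}, with the operators $\xi$ and $\zeta\otimes\pi_R$, gives
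\begin{equation}\label{conv}
f(\sigma;\xi,\zeta)\leq D(\sigma_B\|\rho_B)+\ln(\tr\xi+\tr\zeta)\qquad\text{for all }\xi,\zeta>0.
\end{equation}
In particular $L(\Theta)\leq\Delta_1(\Theta)$.

For sharpness we use antisymmetric tensors, as in the examples of \cite{hi,hm}. Let $U$ be the inclusion
$$\textstyle\bigwedge^{2k}\mathbb C^{2k+1}\subset\bigwedge^k\mathbb C^{2k+1}\otimes\bigwedge^k\mathbb C^{2k+1},$$
and let $d=\binom{2k+1}k$ and $\rho_B=\pi_B$. By Schur's lemma, both marginals of $U\pi_AU^\dagger$ are maximally mixed. Jensen's inequality gives
$$L(1)\leq\sup_{\xi,\zeta}f(\pi_A;\xi,\zeta)\leq\ln(1/d)+\ln d=0.$$
On the other hand, every unit vector of $\mH_A$ is a wedge product of $2k$ orthonormal vectors. Its output is therefore maximally mixed on a subspace of dimension $\binom{2k}k$. Thus $\Delta_1(1)=\ln\frac{2k+1}{k+1}$, which tends to $\ln2$.
\end{proof}

We record a consequence for later use. For $\eta,s\in(0,1]$ and every input $\sigma$,
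\begin{equation}\label{renyi}
\Delta_1(\Theta)\leq D(\sigma_B\|\rho_B)+\eta+s^{-1}(\eta\Theta)^{-s}\tr\big[\sigma_{BE}(\rho_B^{-s}\otimes\sigma_E^s)\big].
\end{equation}
To see this, replace $\sigma_B$ inside the first logarithm of \eqref{ach2} by the larger operator $\xi=\sigma_B+\eta\rho_B$. Then use $\tr[\sigma_B\ln\xi]\leq-H(\sigma_B)+\eta$, $\ln(1+x)\leq x^s/s$ and $\xi^{-s}\leq(\eta\rho_B)^{-s}$.

\section{Asymptotic Quantum Soft Covering}\label{sec-asym}

\subsection{Trade-off between Rank and Error}

\begin{proof}[Proof of Theorem \ref{thm-all}]
We start with achievability. Put $\delta'=(1-1/n)\delta$ and let $\tau$ attain $I(\delta'/n)$. Set
$$x=\delta'-nD(\tau_B\|\rho_B)\geq0,\qquad y'=nI(\delta'/n)-\delta',$$
so that $nI_c(\tau,\mN)=x+y'$. Let $S$ be the outcome of measuring $(-\ln\tau_B)\boxplus\ln\tau_E$ on $\tau_{BE}$. Then $\E S=I_c(\tau,\mN)$, $\E e^S\leq\dim\mH_B$ and $\E e^{-S}\leq\dim\mH_E$. By Taylor's theorem,
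$$\ln\E e^{sS}\leq sI_c(\tau,\mN)+C_0s^2\qquad(0\leq s\leq\tfrac12),$$
with $C_0$ depending only on the dimensions.

Apply \eqref{ach} to $\tau^\tenn$. The bound $\ln(1+u)\leq s^{-1}\ln(1+u^s)$ and Jensen's inequality yield
$$\Delta_n(\Theta)\leq\delta'-x+s^{-1}\ln\big(1+e^{s(x+y'-\ln\Theta)+C_0ns^2}\big).$$
Take $s=\sqrt{(\ln n)/n}$ and $\ln\Theta\geq y'+(C_0+4)\sqrt{n\ln n}$. The exponential is at most $e^{sx}n^{-4}$, so $\Delta_n(\Theta)\leq\delta'+n^{-3}\leq\delta$. With $y=nI(\delta/n)-\delta$, convexity of $I$ gives $y'\leq(1-1/n)y+\ln\dim\mH_B$. The upper bound follows by rounding $\Theta$ up, since $[(1-1/n)y+b]^+\leq[y+2b]^+$ for $b\geq0$.

For the converse, let $\sigma$ have rank at most $\Theta$ and error at most $\delta$. Let $\bar\sigma$ be the average of its single-system marginals. Subadditivity and concavity of entropy give $D(\bar\sigma_B\|\rho_B)\leq\delta/n$ and $H(\sigma_{E^n})\leq nH(\bar\sigma_E)$. By the Araki--Lieb inequality,
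\begin{equation}\label{AL}
\ln\Theta\geq H(\sigma_{B^n})-H(\sigma_{E^n})\geq-n\tr[\bar\sigma_B\ln\rho_B]-\delta-H(\sigma_{E^n}).
\end{equation}
The right side is at least $nJ(\bar\sigma)-\delta\geq y$.
\end{proof}

Part 2 of Theorem \ref{thm-2nd} follows from Theorem \ref{thm-all} and Lemma \ref{lem-gap}. If $I_*<0$, Theorem \ref{thm-all} gives $\Theta^*(n,\delta)=1$ for large $n$, which proves part 1 in that case. In the next two subsections we therefore assume that the pair is regular, that $I_*\geq0$, and that $n$ is large.

\subsection{Second-order Achievability}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm-2nd}]
Let $\rho_A$ attain $V_*$. Put $K_0=K-I_*$ and $X_0=X-I_*$, so that $\tr[\rho_AK_0]=0$. Define
$$\theta=\begin{cases}\sqrt{(\ln n)/V_*},&V_*>0,\\ \ln n,&V_*=0,\end{cases}
\qquad s=\frac\theta{\sqrt n},\qquad\kappa=\frac1{\ln n},\qquad s'=\frac s{1-\kappa}.$$

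\emph{Step 1: filtering the input.} For a constant $b\geq1$, let $q$ be the probability density proportional to $\sinc^4(bu)e^{-u^2/(2\theta^2)}$, where $\sinc z=(\sin z)/z$. The integral of this function is at least $c/b$, so $\int u^2q(u)\,du\leq C/b^2$ with $C$ independent of $b$. For integrable $f$ put
$$F_f=\int f(u)e^{iuK_0^{(n)}/\sqrt n}\,du,\qquad\rho_u=e^{iuK/\sqrt n}\rho_Ae^{-iuK/\sqrt n}.$$
Then $\|\rho_u-\rho_A\|_1\leq C|u|/\sqrt n$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
F_f\,\rho_A^\tenn F_f^\dagger\leq\|f\|_1\int|f(u)|\rho_u^\tenn du.
\end{equation}
The operator $F_q$ is a Hermitian contraction. We use the input
$$\sigma=p^{-1}F_q\,\rho_A^\tenn F_q,\qquad p=\tr[\rho_A^\tenn F_q^2].$$
From $\cos x\geq1-x^2/2$ we get $p\geq(\tr[\rho_A^\tenn F_q])^2\geq1-C/b^2$.

By \eqref{CS}, the state $\tau=\int q(u)\rho_u^\tenn du$ equals $p\sigma+(1-p)\sigma'$ for some state $\sigma'$. The upper bound on the entropy of a mixture, convexity and \eqref{quad} give
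$$pD(\sigma_{B^n}\|\rho_B^\tenn)-h_2(p)\leq D(\tau_{B^n}\|\rho_B^\tenn)\leq C\int u^2q(u)\,du\leq C/b^2,$$
where $h_2$ is the binary entropy. Fix $b$, independently of $n$, such that $p\geq\frac12$ and $D(\sigma_{B^n}\|\rho_B^\tenn)\leq\delta/2$. From now on constants may depend on $b$.

\emph{Step 2: the moment generating function.} Taylor expansion shows that
$$U^\dagger e^{s'X_0}U=e^{s'K_0/2}Me^{s'K_0/2},\qquad 0<M=I+\tfrac12s'^2W+O(s^3).$$
The function $q$ is entire, and a shift of contour gives $e^{s'K_0^{(n)}/2}F_q=F_f$ with $f(u)=q(u+is'\sqrt n/2)$. As $|\sinc z|\leq e^{|\mathrm{Im}\,z|}$, we have $|f(u)|\leq e^{C\theta-u^2/(2\theta^2)}$. Moreover $ns'^2V_*=\theta^2V_*+O(1)$ and $ns^3=o(1)$, so
$$(\tr[\rho_uM])^n\leq\exp\big(\tfrac12\theta^2V_*+C\theta^2|u|/\sqrt n+C\big).$$
Using \eqref{CS} and $\theta^3=o(\sqrt n)$, we obtain
\begin{equation}\label{mgf}
\tr\big[\sigma_{B^nE^n}e^{s'X_0^{(n)}}\big]\leq2\|f\|_1\int|f(u)|(\tr[\rho_uM])^ndu\leq e^{\theta^2V_*/2+C\theta}.
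\end{equation}

\emph{Step 3: the environment.} Let $\mathcal P$ be the pinching onto the eigenspaces of $\omega^\tenn$, whose number $\nu$ is polynomial in $n$. Put $T=\mathcal P(\sigma_{E^n})(\omega^\tenn)^{-1}$, which commutes with $X^{(n)}$. The pinching inequality $\sigma_{E^n}\leq\nu\mathcal P(\sigma_{E^n})$ and operator monotonicity give
\begin{equation}\label{pinch}
(\rho_B^\tenn)^{-s}\otimes\sigma_{E^n}^s\leq\nu^se^{sX^{(n)}}T^s.
\end{equation}
Let $\lambda=s/\kappa$. On positive operators commuting with $\omega^\tenn$, the functional $Q(Y)=\tr[Y^{1+\lambda}(\omega^\tenn)^{-\lambda}]$ is monotone and convex. Let $\omega_u$ be the environment state of $\rho_u$. Jensen's inequality, the inequality $\mathcal P(Y)^2\leq\mathcal P(Y^2)$ and \eqref{quad} give
$$Q(\mathcal P(\omega_u^\tenn))\leq(\tr[\omega_u^2\omega^{-1}])^{n\lambda}\leq e^{C\lambda u^2}.$$
Since $\sigma\leq2\tau$ and $\lambda=o(\theta^{-2})$, it follows that
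\begin{equation}\label{env}
\tr[\sigma_{E^n}T^\lambda]=Q(\mathcal P(\sigma_{E^n}))\leq4\int q(u)e^{C\lambda u^2}du\leq C.
\end{equation}

\emph{Step 4: the error.} Apply H\"older's inequality, with exponents $1/(1-\kappa)$ and $1/\kappa$, to the two commuting observables on the right of \eqref{pinch}. Insert \eqref{mgf} and \eqref{env}, and use \eqref{renyi} with $\eta=\min\{\delta/4,1\}$. Since $(\nu/\eta)^s=O(1)$ and $1/s\leq\sqrt n$,
$$\Delta_n(\Theta)\leq\tfrac34\delta+\sqrt n\,\exp\big(-s(\ln\Theta-nI_*)+\tfrac12\theta^2V_*+C\theta\big).$$
If $\ln\Theta\geq nI_*+\sqrt{V_*n\ln n}+(C+1)\sqrt n$, the last term is at most $e^{-\theta/2}$, whether or not $V_*=0$. This tends to zero.
\end{proof}

\subsection{Second-order Converse}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm-2nd}]
Let $\sigma$ have rank $\Theta=\Theta^*(n,\delta)$ and error at most $\delta$.

\emph{Step 1: the mean.} Pinsker's inequality and \eqref{calm}, applied to the average marginal $\bar\sigma$, give
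\begin{equation}\label{mean}
\tr[\sigma K^{(n)}]\geq nI_*-C\sqrt n.
\end{equation}
Inequality \eqref{AL} can be written as
$$\ln\Theta\geq\tr[\sigma K^{(n)}]-\delta+D(\sigma_{E^n}\|\omega^\tenn).$$
This finishes the proof if $V_*=0$, so assume $V_*>0$. Together with the upper bound of Theorem \ref{thm-all}, it also gives $D(\sigma_{E^n}\|\omega^\tenn)\leq C\sqrt{n\ln n}$.

\emph{Step 2: the variance.} We claim that for some $\alpha>0$,
\begin{equation}\label{var}
\tr\big[\sigma\sqrt{W^{(n)}/n}\,\big]\geq\sqrt{V_*}-Cn^{-\alpha}.
\end{equation}
Averaging $\sigma$ over permutations preserves the left side, and it does not increase either of the two relative entropies bounded above. In this step we may therefore take $\sigma$ permutation-invariant. Let $k=\lfloor\sqrt n\rfloor$ and let $\mu$ be given by Lemma \ref{lem-df}.

The operators $W_i$ commute, and $W^{(n)}/n$ is the average of their means over all $k$-element subsets. Concavity of the square root thus gives
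\begin{equation}\label{var2}
\tr\big[\sigma\sqrt{W^{(n)}/n}\,\big]\geq\tr\big[\sigma_k\sqrt{W^{(k)}/k}\,\big]\geq\int\sqrt{\tr[\tau W]}\,d\mu(\tau)-Ck^{-1/4}-Ck/n.
\end{equation}
The second inequality uses $|\sqrt x-\sqrt y|\leq\sqrt{|x-y|}$ and the fact that $W^{(k)}/k$ has variance $O(1/k)$ in $\tau^{\otimes k}$.

Split the $n$ systems into pairs. Superadditivity of the relative entropy with respect to a product state and Pinsker's inequality give $\|\sigma_{E_1E_2}-\omega^{\otimes2}\|_1\leq Cn^{-1/6}$. By the choice of $\mu$, the same bound holds with $\int\tau_E^{\otimes2}d\mu$ in place of $\sigma_{E_1E_2}$. Take an orthonormal basis $\{O_j\}$ of the Hermitian operators on $\mH_E$, and put $\bar O_j=O_j-\tr[\omega O_j]I$. Then
$$\int\|\tau_E-\omega\|_2^2\,d\mu=\sum_j\tr\Big[(\bar O_j\otimes\bar O_j)\int\tau_E^{\otimes2}d\mu\Big]\leq Cn^{-1/6}.$$
The same argument applies to $B$. Now use Lemma \ref{lem-sa}(i) with
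$$f(\tau)=\|\tau_B-\rho_B\|_2^2+\|\tau_E-\omega\|_2^2,\qquad g(\tau)=\big[\sqrt{V_*}-\sqrt{\tr[\tau W]}\big]^+.$$
It yields $\int g\,d\mu\leq Cn^{-1/(6N)}$, and \eqref{var} follows from \eqref{var2}.

\emph{Step 3: the tail.} Return to the original code $\sigma$. Apply \eqref{conv} to $\mN^\tenn$ with $\xi=\rho_B^\tenn$ and $\zeta=\omega^\tenn$. In the notation of Lemma \ref{lem-minor},
$$\E[\mathsf X-\ln\Theta]^+\leq\E\ln(1+e^{\mathsf X}/\Theta)\leq\delta+\ln2.$$
Use that lemma with $\ell=\sqrt{n/\ln n}$ and $r=\ln\Theta+\sqrt n$. Since $\E[\ell Z-\sqrt n]^+\leq1$, we get
$$a\,\E[Z-x]^+\leq C\ln n,\qquad x:=\frac{r-\tr[\sigma K^{(n)}]}a.$$
By \eqref{var}, $a\geq\sqrt{nV_*}-Cn^{1/2-\alpha'}$ for some $\alpha'>0$. Restricting $Z$ to the interval from $[x]^++1$ to $[x]^++2$ shows that
$$\E[Z-x]^+\geq(2\pi)^{-1/2}e^{-([x]^++2)^2/2}.$$
Hence $([x]^++2)^2\geq\ln n-2\ln\ln n-C$, and so $x\geq\sqrt{\ln n}-3$ for large $n$. With \eqref{mean},
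$$\ln\Theta=\tr[\sigma K^{(n)}]+ax-\sqrt n\geq nI_*+\sqrt{V_*n\ln n}-C\sqrt n,$$
as claimed.
\end{proof}

\subsection{Strong Converse}

\begin{proof}[Proof of Theorem \ref{thm-sc}]
The definitions of $\omega$ and $I_*=H(\rho_B)-H(\omega)$, and property \eqref{maxent}, do not require $\rho_B>0$. Let $\epsilon=(I_*-r)/6$ and $\zeta=e^{-\epsilon}\omega+(1-e^{-\epsilon})\pi_E$. By the minimax theorem and \eqref{maxent},
$$\sup_{\Gamma=\Gamma^\dagger}\min_{\tau\in\mD(\mH_A)}\big\{\tr[(\tau_B-\rho_B)\Gamma]+\tr[\tau_E\ln\zeta]\big\}=\min_{\tau\in\mS}\tr[\tau_E\ln\zeta]\geq-H(\omega)-\epsilon.$$
So there is $\Gamma$ with $\tr[\rho_B\Gamma]=0$ such that $Y=\Gamma\boxplus\ln\zeta$ satisfies $U^\dagger YU\geq-H(\omega)-2\epsilon$. Fix $s>0$ small enough that $\|U^\dagger e^{-sY}U\|\leq e^{s(H(\omega)+3\epsilon)}$.

Let $\psi$ purify $\sigma_{B^nE^n}$, and define the spectral projections
$$P=\{\Gamma^{(n)}\leq n\epsilon\},\qquad Q=\{\zeta^\tenn\geq e^{-n(H(\omega)+5\epsilon)}\}.$$
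On the range of $P\otimes Q^\perp$ we have $Y^{(n)}\leq-n(H(\omega)+4\epsilon)$. The operator norm is multiplicative, so Markov's inequality gives $\|PQ^\perp\psi\|^2\leq e^{-ns\epsilon}$. The vector $PQ\psi$ has Schmidt rank at most $|\sigma|\tr Q\leq e^{n(H(\rho_B)-\epsilon)}$ between $B^n$ and the rest. Let $\Pi$ project onto its support in $B^n$. For every purification $\phi$ of $\rho_B^\tenn$,
$$|\langle\phi|\psi\rangle|\leq\sqrt{\tr[\rho_B^\tenn P^\perp]}+e^{-ns\epsilon/2}+\sqrt{\tr[\rho_B^\tenn\Pi]}.$$
Hoeffding's inequality, applied to $\Gamma$ and to $-\ln\rho_B$, shows that both traces are exponentially small, uniformly in $\sigma$. Uhlmann's theorem and the Fuchs--van de Graaf inequality complete the proof.
\end{proof}

\section{Conclusion}

We have determined the one-shot relative-entropy covering error to within one bit, and the asymptotics of the minimum rank beyond first order for every channel and target. Three questions are not settled here. The first is the coefficient of $\sqrt n$ for regular pairs, which is the leading correction when $V_*=0$. The second is the second-order rate in trace distance. The third is the optimal error exponent, which an additive one-bit estimate cannot resolve.

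\appendices
\section{Proofs of Some Lemmas}

\subsection{Proof of Lemma \ref{lem-gauss}}\label{app-gauss}

\begin{proof}
For $\sigma\geq0$, not necessarily normalized, let $F_1(\sigma)$ and $F_2(\sigma)$ be the left and right sides of the inequality. Both are continuous. For $F_2$ this holds because adding $\epsilon I$ inside the logarithm changes its value by at most $\epsilon\dim\mH_B$. The difference $F=F_1-F_2$ satisfies $F(t\sigma)=tF(\sigma)$ for $t>0$.

Let $\sigma$ maximize $F$ over states, with value $m$. Restricting to supports, assume that $\sigma_B,\sigma_E>0$. Put
$$T=\sigma_B\boxplus\sigma_E,\qquad\sigma_t=e^{tT/2}\sigma e^{tT/2},$$
and let a dot denote the derivative at $t=0$. The function $F(\sigma_t)-m\tr\sigma_t$ is maximal at $t=0$, so $\dot F=m\tr[\sigma T]$. To conclude that $m\leq0$, it is enough to prove
\begin{equation}\label{goal}
\dot F_1\leq\tr[\sigma T\ln T]+\tr[\sigma_B^2]+\tr[\sigma_E^2]\leq\dot F_2.
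\end{equation}

\emph{The first inequality.} The vector $e^{tT/2}G$ has covariance $\sigma_t$. The function $G\mapsto\tr[G_B\ln G_B]$ is continuously differentiable, and its gradient $2(I+\ln G_B)G$ has polynomial growth. We may therefore differentiate under the expectation. Write $G=\sum_i\sqrt{x_i}\ket{ii}$ in its Schmidt basis. As in Lemma \ref{lem-pure}, the compression of $T$ to the span of the vectors $\ket{ii}$ is diagonal, with entries $T_i>0$. Using $1+\ln x_i\leq\ln T_i+x_i/T_i$, we get
$$\dot F_1=\E\sum_ix_iT_i(1+\ln x_i)\leq\E\sum_ix_iT_i\ln T_i+\E\sum_ix_i^2.$$
The function $x\ln x$ is operator convex, so $\sum_ix_iT_i\ln T_i\leq\bra GT\ln T\ket G$, which has mean $\tr[\sigma T\ln T]$. By Wick's formula, $\E\sum_ix_i^2=\E\tr[G_B^2]=\tr[\sigma_B^2]+\tr[\sigma_E^2]$.

\emph{The second inequality.} We have $\dot F_2=\tr[\sigma T\ln T]+\beta_B+\beta_E$, where
$$\beta_B=\int_0^\infty\tr\big[\sigma(T+u)^{-1}(\dot\sigma_B\otimes I)(T+u)^{-1}\big]du$$
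and $\beta_E$ is defined symmetrically. It suffices to show that $\beta_B\geq\tr[\sigma_B^2]$.

Take a purification $\sum_j\sqrt{\lambda_j}\ket j_B\ket{f_j}_{ER}$ of $\sigma$ in Schmidt form. On $ER$ define
$$\Lambda=\sum_j\lambda_j\ket{f_j}\bra{f_j},\qquad S=\sigma_E\otimes I_R,\qquad N_z=\Lambda(\Lambda+z)^{-1},\qquad\Pi_z=\{S\leq z\}.$$
From $\dot\sigma_B=\sigma_B^2+\tr_E[(I\otimes\sigma_E)\sigma]$ we get $\bra j\dot\sigma_B\ket k=\sqrt{\lambda_j\lambda_k}\bra{f_k}(\Lambda+S)\ket{f_j}$. Also,
$$\int_0^\infty(\lambda_j+S+u)^{-1}(\lambda_k+S+u)^{-1}du=\int_0^\infty\frac{\Pi_z\,dz}{(\lambda_j+z)(\lambda_k+z)}.$$
Summing over $j$ and $k$ gives
$$\beta_B=\int_0^\infty\tr\big[\Pi_zN_z(\Lambda+S)N_z\big]dz.$$
Let $\ket a$ be an eigenbasis of $S$, with eigenvalues $s_a$. Then
$$\tr[\Pi_zN_zSN_z]-\tr[\Pi_zSN_z^2]=\frac12\sum_{a,b}|\bra aN_z\ket b|^2\big(1_{s_a\leq z}-1_{s_b\leq z}\big)(s_b-s_a)\geq0.$$
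Consequently,
$$\beta_B\geq\int_0^\infty\big(\tr[\Pi_z\Lambda N_z^2]+\tr[\Pi_zSN_z^2]\big)dz
=\sum_{j,a}|\langle a|f_j\rangle|^2\int_{s_a}^\infty\frac{\lambda_j^2(\lambda_j+s_a)}{(\lambda_j+z)^2}\,dz=\sum_j\lambda_j^2.$$
This proves \eqref{goal}.
\end{proof}

\subsection{Proof of Lemma \ref{lem-minor}}\label{app-minor}

\begin{proof}
Let $m(x)=(2\pi\ell^2)^{-1/4}e^{-x^2/(4\ell^2)}$. Measure $\sigma$ with the Kraus operators $m(k-K^{(n)})$, $k\in\mathbb R$, and call the outcome $\mathsf K$. Then measure $W^{(n)}$ and call the outcome $\mathsf W$. Put $\mathsf Y=\mathsf K+\sqrt{\mathsf W}Z$. The variables $\mathsf X$, $\mathsf K$ and $\mathsf Y$ all have mean $\tr[\sigma K^{(n)}]$.

Let $v$ be normal with mean zero and variance $1/(4\ell^2)$. For real $x,y$,
\begin{equation}\label{kernel}
\int e^{iuk}m(k-x)m(k-y)\,dk=e^{-u^2\ell^2/2}\,\E_ve^{i(u/2+v)x+i(u/2-v)y}.
\end{equation}
It follows that
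$$\E e^{iu\mathsf Y}=e^{-u^2\ell^2/2}\,\E_v\tr[\sigma M_{u,v}^\tenn],\qquad M_{u,v}=e^{i(u/2+v)K}e^{-u^2W/2}e^{i(u/2-v)K}.$$
On the other hand, $\E e^{iu(\mathsf X+\ell Z)}=e^{-u^2\ell^2/2}\tr[\sigma(U^\dagger e^{iuX}U)^\tenn]$. Both $M_{u,v}$ and $U^\dagger e^{iuX}U$ are contractions, and both equal
$$I+iuK-\tfrac12u^2(K^2+W)+O\big(u^2(|u|+|v|)\big),$$
uniformly in $u$ and $v$. Replacing the tensor factors one at a time gives
$$\big|\E e^{iu\mathsf Y}-\E e^{iu(\mathsf X+\ell Z)}\big|\leq Cn\,u^2(|u|+1/\ell)e^{-u^2\ell^2/2}.$$
Now use $[x]^+=\frac x2+\frac1{2\pi}\int_{\mathbb R}u^{-2}(1-\cos ux)\,du$ and the equality of the means. This gives
$$\big|\E[\mathsf Y-r]^+-\E[\mathsf X+\ell Z-r]^+\big|\leq Cn/\ell^2.$$

Put $a=\E\sqrt{\mathsf W}$. Jensen's inequality, conditionally on $Z$, gives $\E[\mathsf Y-r]^+\geq\E[\E\mathsf K+aZ-r]^+$. Finally, \eqref{kernel} with $u=0$ shows that $a=\E_v\tr[\sigma(W_v^{(n)})^{1/2}]$, where $W_v=e^{ivK}We^{-ivK}$. Since $\|\sqrt A-\sqrt B\|\leq\|A-B\|^{1/2}$ for $A,B\geq0$, and $\|W_v^{(n)}-W^{(n)}\|\leq Cn|v|$, the bound on $a$ follows.
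\end{proof}

\subsection{Proof of Lemma \ref{lem-gap}}\label{app-gap}

\begin{proof}
Fix $\rho_A\in\mS$ with environment state $\omega$.

Suppose first that $\omega$ has a kernel, and let $\sigma=(1-\epsilon)\rho_A+\epsilon\pi_A$. The ordered eigenvalues of $\sigma_E$ differ from those of $\omega$ by at most $\epsilon$. They are all at least $c\epsilon$, because $\mH_E$ is minimal. Hence $J(\sigma)\leq I_*-c\epsilon\ln(1/\epsilon)$ for small $\epsilon$, while $D(\sigma_B\|\rho_B)\leq C\epsilon^2$ by \eqref{quad}. So $I_*-I(t)\geq c\sqrt t\ln(1/t)$, and the pair is singular.

Now let $\omega>0$, so that $J(\sigma)=\tr[\sigma K]+D(\sigma_E\|\omega)$. Define
$$h(\epsilon)=\max\{I_*-\tr[\tau K]:\tau\in\mD(\mH_A),\ \|\tau_B-\rho_B\|_2\leq\epsilon\}.$$
This function is nonnegative, bounded and semialgebraic. By \eqref{maxent} and compactness, $h(\epsilon)\to0$ as $\epsilon\to0$. If $h(\epsilon)=O(\epsilon)$, then \eqref{calm} holds, and the pair is regular by Pinsker's inequality.

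Otherwise Lemma \ref{lem-sa}(ii) gives $h(\epsilon)\sim c\epsilon^\beta$ with $0<\beta<1$. Let $\tau$ attain $h(\epsilon)$ and put $\sigma=(1-\lambda)\rho_A+\lambda\tau$. By \eqref{quad},
$$J(\sigma)\leq I_*-\lambda h(\epsilon)+C\lambda^2,\qquad D(\sigma_B\|\rho_B)\leq C\lambda^2\epsilon^2.$$
The choice $\lambda=h(\epsilon)/(2C)$ gives $I_*-I(t)\geq ct^{\beta/(1+\beta)}$ for small $t$. The exponent is less than $\frac12$, so the pair is singular and the stated bound holds.

Finally, let $\rho_0\in\mS$ have full rank. Its environment state has full rank, so $\omega>0$ by \eqref{maxent}. Given $\sigma$, choose a Hermitian $Y$ with $\mN(Y)=\rho_B-\sigma_B$ and $\|Y\|\leq C\|\rho_B-\sigma_B\|_2$, using a right inverse of $\mN$ on its range. With $\lambda=\|Y\|/\lambda_{\min}(\rho_0)$, the operator $\tau=(\sigma+Y+\lambda\rho_0)/(1+\lambda)$ belongs to $\mS$. Then $\tr[\tau K]\geq I_*$ by \eqref{maxent}, which gives \eqref{calm} and hence regularity.
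\end{proof}

\end{document}
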